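\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{\bf Stability of non-stationary vortex rings and absence of higher integrals of motion
in a Bose-Einstein condensate with Gaussian density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A circular vortex ring of any size, position and orientation is known to stay circular under the local
induction equation on the density background $\rho\propto\exp(-|{\bf r}|^2/2)$. This six-dimensional reduction
is extended here to all small deformations. Around every such ring, the linearized equation separates exactly into
a Whittaker-Hill eigenvalue problem and independent two-dimensional systems with periodic coefficients.
All rings rotating at constant radius are shown to be linearly stable, as are most weakly pulsating rings in the
sense of measure. Nevertheless, at each angular momentum, exponentially unstable rings occupy an open dense set of
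energies, and their instability persists in the nonlinear equation. It is also proved that the equation has no
higher local symmetries or conservation laws on any nonuniform background.
\end{abstract}
\maketitle

{\bf Introduction}.
A quantized vortex in a trapped Bose-Einstein condensate is driven both by its own curvature and by the gradient
of the equilibrium density $\rho({\bf r})$ (see the review \cite{F2009}). In the Thomas-Fermi regime, both effects
are described with logarithmic accuracy by the local induction equation \cite{SF2000,R2001}. Its dimensionless form is
\begin{equation}
{\bf R}_t\big|_{\rm normal}={\bf V}\equiv\varkappa{\bf b}+[\nabla\ln\rho({\bf R})\times{\boldsymbol\tau}],
\label{LIA}
\end{equation}
with $\varkappa$, ${\bf b}$ and ${\boldsymbol\tau}$ the curvature, binormal and tangent of the filament.

For $\rho=$ const this equation has infinitely many local integrals of motion \cite{Hasimoto,LP}, and Aiki and Higaki
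have recently proved nonlinear orbital stability of its circular solutions \cite{AH}. Less is known for
nonuniform densities. Bending modes of a static ring in a harmonic trap were studied in Refs.\cite{HGL,TWK}.
Parametric instabilities of axisymmetric ring motion, in a harmonic trap and on a periodic background, were found in
Ref.\cite{R-par}, where the periodic case was reduced to a Hill equation. It was remarked in Ref.\cite{R2001},
without proof, that inhomogeneity generally destroys integrability.

Gaussian densities might be an exception. They admit moving straight vortices \cite{R-line}.
Moreover, Ruban showed \cite{R-ring} that for $\rho\propto\exp(-|{\bf r}|^2/2)$ a circle with center ${\bf A}$,
radius $B$ and binormal ${\bf b}$ remains a circle, with
\begin{equation}
\dot{\bf A}={\bf B}/B^2-{\bf B},\qquad \dot{\bf B}={\bf A},\qquad {\bf B}=B{\bf b}.
\label{AB}
\end{equation}
He asked whether these rings are stable, as his simulations suggested, and whether the full equation is integrable.

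The purpose of this work is to extend the reduction (\ref{AB}) to arbitrary small deformations of any ring,
axisymmetric or not, and to answer both questions. We derive the separated equations (\ref{mode}) and use them to
find stable and unstable rings. Then we list all local symmetries of Eq.(\ref{LIA}) for an arbitrary nonuniform
density. They are generated by time shifts and rigid motions only.

{\bf Linearization of Eq.(\ref{LIA})}.
Let $\rho$ be smooth and positive, and let $s$ be the arc length. Put $U=-\ln\rho$, ${\bf k}={\boldsymbol\tau}_s$ and
$p={\boldsymbol\tau}\cdot\nabla U$. The sign $\perp$ denotes projection onto the normal plane, and
$J={\boldsymbol\tau}\times$ is the quarter turn in that plane. Then ${\bf V}=J({\bf k}+\nabla U^\perp)$.
For a normal field ${\boldsymbol\eta}$ we write $D{\boldsymbol\eta}=({\boldsymbol\eta}_s)^\perp$. Such projected
derivatives commute with $J$.

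A normal displacement ${\boldsymbol\eta}$ produces the variations
$\delta\ln ds=-{\bf k}\cdot{\boldsymbol\eta}$, $\delta{\boldsymbol\tau}=D{\boldsymbol\eta}$ and
$(\delta{\bf k})^\perp=D^2{\boldsymbol\eta}+({\bf k}\cdot{\boldsymbol\eta}){\bf k}$.
Therefore, around a solution parametrized so that ${\bf R}_t={\bf V}$, the linearized equation is
$({\boldsymbol\eta}_t)^\perp=V_*{\boldsymbol\eta}$, where
\begin{equation}
V_*{\boldsymbol\eta}=J\big[D^2{\boldsymbol\eta}-pD{\boldsymbol\eta}
+({\bf k}\cdot{\boldsymbol\eta}){\bf k}+(U''{\boldsymbol\eta})^\perp\big]
\label{Vstar}
\end{equation}
and $U''$ is the Hessian matrix of $U$.

{\bf Perfect rings}.
Write a circle as ${\bf R}={\bf A}+B{\bf e}_r$, with ${\bf e}_r={\bf e}_1\cos\varphi+{\bf e}_2\sin\varphi$ and
${\bf e}_1\times{\bf e}_2={\bf b}$. A displacement ${\boldsymbol\eta}=a{\bf e}_r+c{\bf b}$ is tangent to the family of
circles exactly when $a$ and $c$ belong to
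$$
{\cal T}={\rm span}\{1,\cos\varphi,\sin\varphi\}.
$$

We note first that {\it the isotropic Gaussian is the only localized density on which all circles stay circular}.
Indeed, ${\bf V}\cdot{\bf b}=1/B-{\bf e}_r\cdot\nabla U$ has the second harmonic
$-B[\frac12(U_{11}-U_{22})\cos2\varphi+U_{12}\sin2\varphi]+O(B^2)$. If it vanishes on all small circles, then
$U_{ij}=C({\bf r})\delta_{ij}$. The function $C$ is constant, since
$\partial_1C=\partial_1U_{22}=\partial_2U_{12}=0$ in any frame.

We now take $U=|{\bf r}|^2/2$, and return to general $\rho$ only when discussing integrability.
System (\ref{AB}) conserves ${\bf M}={\bf B}\times{\bf A}$ and
$$
E=\dot B^2/2+B^2/2-\ln B+M^2/(2B^2).
$$
Choose a constant vector ${\bf e}_2\perp{\bf b}$ such that ${\bf M}=M{\bf e}_2$, $M\ge0$. Then
\begin{equation}
{\bf A}=\dot B{\bf b}+\frac MB{\bf e}_1,\quad \dot{\bf b}=\frac M{B^2}{\bf e}_1,\quad
\dot{\bf e}_1=-\frac M{B^2}{\bf b}.
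\label{frame}
\end{equation}
Both ${\bf R}_t$ at fixed $\varphi$ and ${\bf V}$ equal
$\dot B{\bf e}_r+[(1-M\cos\varphi)/B-B]{\bf b}$. This verifies Eq.(\ref{AB}) and shows that $\varphi$ is
the parameter required in Eq.(\ref{Vstar}).

At given $M$, the energy takes its minimum $E_0(M)$ at the constant radius $B_0$, where
$$
x_0\equiv B_0^2=\tfrac12+\sqrt{M^2+\tfrac14},\qquad M^2=x_0(x_0-1).
$$
Such a ring rotates uniformly about ${\bf M}$, and we call it {\it rigid}. For $E>E_0$ the ring {\it pulsates}, with
amplitude $\epsilon=\max B-B_0$ and period $T$. Introduce
$$
x=B^2,\qquad u=1/x,\qquad d\theta=u\,dt,
$$
with $\theta=t=0$ at a maximum of $B$. Primes on functions of time will denote $d/d\theta$.
The energy integral becomes
\begin{equation}
u'^2=P(u)\equiv4(2Eu-u\ln u-M^2u^2-1).
\label{P}
\end{equation}
The concave function $P$ has two positive zeros $u_-<u_+$. The solution $u(\theta)$ is even, $u(0)=u_-$, and its period
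$\Theta=2\pi/\Omega$ is analytic in $E>E_0$. In the limit $\epsilon\to0$,
\begin{equation}
\Omega^2\to\Omega_0^2=4M^2+2x_0=2x_0(2x_0-1).
\label{Omega}
\end{equation}

{\bf Separation of variables}.
On the ring we have $p=-(M/B)\sin\varphi$, ${\bf k}=-{\bf e}_r/B$, $J{\bf e}_r=-{\bf b}$ and $J{\bf b}={\bf e}_r$,
while $D$ acts on $a$ and $c$ as $B^{-1}\partial_\varphi$. By Eq.(\ref{frame}),
$$
({\boldsymbol\eta}_t)^\perp=(a_t+uMc\cos\varphi){\bf e}_r+(c_t-uMa\cos\varphi){\bf b}.
$$
Equating this to (\ref{Vstar}), we obtain
\begin{eqnarray}
&&a_t=(1-u\hat L)c,\qquad c_t=(u\hat L-u-1)a,\label{lin}\\
&&\hat L=-\partial_\varphi^2-M\sin\varphi\,\partial_\varphi+M\cos\varphi.\label{L}
\end{eqnarray}
All angular dependence is contained in a single operator, which does not depend on time. It is self-adjoint with the
weight $w=\exp(-M\cos\varphi)$. Hence {\it the variables separate for every ring}. The components of $a$ and $c$ along
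an eigenfunction of $\hat L$ with eigenvalue $\nu$ obey the closed system
\begin{equation}
a'=(x-\nu)c,\qquad c'=(\nu-1-x)a.
\label{mode}
\end{equation}

The operator $\hat L$ is of Whittaker-Hill type, because
\begin{equation}
w^{1/2}\hat Lw^{-1/2}=-\partial_\varphi^2+\frac{M^2}4\sin^2\varphi+\frac{3M}2\cos\varphi.
\label{WH}
\end{equation}
Its odd eigenfunctions $f_m$ solve the Dirichlet problem on $(0,\pi)$. Their eigenvalues $\nu_1<\nu_2<\dots$ are analytic
in $M$, with $f_1=\sin\varphi$ and $\nu_1=1$. Since the potential in Eq.(\ref{WH}) and its $M$-derivative are bounded,
\begin{equation}
\nu_m=m^2+O(1),\qquad d\nu_m/dM=O(1),
\label{num}
\end{equation}
uniformly in $m$ for bounded $M$. Next,
$$
\hat Le^{im\varphi}=\Big[m^2-\frac M2(m-1)e^{i\varphi}+\frac M2(m+1)e^{-i\varphi}\Big]e^{im\varphi}.
$$
Thus ${\cal T}$ is invariant, and modulo ${\cal T}$ the operator has the same matrix on $\cos m\varphi$ as on
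$\sin m\varphi$, $m\ge2$. Its spectrum on the weighted orthogonal complement of ${\cal T}$ is therefore
$\nu_2,\nu_3,\dots$, each taken twice. This degeneracy is a case of Ince's coexistence phenomenon \cite{MW,HV}.

Perturbations in ${\cal T}$ only lead to a neighboring solution of the integrable system (\ref{AB}), and they grow at most
linearly in time. The modes with $m\ge2$ bend the ring. We call a ring {\it linearly stable} if all bending perturbations
stay bounded in $L^2$, and {\it unstable} if one of them grows exponentially.

{\bf Rigid rings}.
{\it All rigid rings are linearly stable, whatever their radius.} To show this, we establish the bounds
\begin{equation}
\nu_2>M+2,\qquad 4<\nu_2<4+\tfrac6{25}M^2,
\label{bounds}
\end{equation}
the second of them for $M>0$.

Put $\mu=\cos\varphi$ and $f_2=y(\mu)\sin\varphi$. The eigenvalue equation becomes
$\nu_2y=y+3\mu y_\mu+(1-\mu^2)(My_\mu-y_{\mu\mu})$. So $h=y_\mu$ satisfies $\nu_2h=\hat Kh$, where
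$$
\hat Kh=(1-\mu^2)(Mh_\mu-h_{\mu\mu})+5\mu h_\mu+(4-2M\mu)h.
$$
The function $h$ does not change sign. Indeed, the Wronskian $w(f_1\partial_\varphi f_2-f_2\partial_\varphi f_1)$ vanishes at
$0$ and $\pi$, and its derivative $(1-\nu_2)wf_1f_2$ changes sign only once between them.

The operator $\hat K$ is symmetric with the weight $(1-\mu^2)^{3/2}e^{-M\mu}$. Hence, for any smooth $f>0$, the number $\nu_2$
is an average of $\hat Kf/f$ with a positive weight (this is Barta's method \cite{Barta}).
For $f=\exp(2M\mu/5)$ the ratio is $4+\frac6{25}M^2(1-\mu^2)$, which gives the second bound. For
$f=\exp[M(4\mu+\mu^2)/10]$, with $q=6+\mu-\mu^2>0$, it is
$$
4+M+(1-\mu^2)\Big(\frac{qM^2}{25}-\frac{6M}5\Big)\ge4+M-\frac{9(1-\mu^2)}q.
$$
The last fraction is less than 2, because $7\mu^2+2\mu+3>0$. This gives the first bound.

Since $x_0\le M+1$, we have $\nu_m>x_0+1$ for all $m\ge2$. At $x=x_0$, system (\ref{mode}) conserves the form
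$(1-(\nu_m-x_0)^{-1})a^2+c^2$, which is positive definite uniformly in $m$. Stability follows.
The bending frequencies with respect to $t$ are
\begin{equation}
\omega_m=B_0^{-2}\sqrt{(\nu_m-B_0^2)(\nu_m-B_0^2-1)}.
\label{freq}
\end{equation}

{\bf Resonance of the elliptic mode}.
Pulsation can destroy this stability. {\it For each small $\epsilon>0$ there is a ring with $4/3<B_0^2<11/8$
(so $M\approx0.7$) whose mode $m=2$ grows as $e^{\gamma t}$, where}
\begin{equation}
\gamma=\frac{4(3B_0^2-1)\,\epsilon^2}{3(4B_0^4-2B_0^2)^{3/2}}+O(\epsilon^3)\approx0.4\,\epsilon^2.
\label{gamma}
\end{equation}

With $u=(1-v)/x_0$, Eq.(\ref{P}) gives $v''+\Omega_0^2v=-x_0v^2+O(v^3)$. Solving it to second order, we find that
$x$ differs from its mean value $\langle x\rangle$ by
$\tilde x=2x_1\cos\Omega\theta+2x_2\cos2\Omega\theta+O(\epsilon^3)$. To leading order,
$$
x_1=B_0\epsilon,\qquad x_2=\epsilon^2\big[1+x_0/(3\Omega_0^2)\big].
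$$
Put $d=\nu_2-\langle x\rangle$ and $\omega=\sqrt{d(d-1)}$, and make the periodic substitution
$$
\sqrt{d-1}\,a+i\sqrt d\,c=Ze^{i\Omega\theta-i\chi},\quad
\chi=\frac{2d-1}{2\omega}\int_0^\theta\tilde x\,d\theta.
$$
System (\ref{mode}) takes the exact form
$$
Z'=i(\omega-\Omega)Z-\frac{iF}{2\omega}Z^*,\qquad F=\tilde x\,e^{-2i\Omega\theta+2i\chi}.
$$
For $\omega-\Omega=O(\epsilon^2)$, second-order averaging over a period gives
$$
Z'=i(\omega-\Omega+\kappa\epsilon^2)Z-\frac{i\langle F\rangle}{2\omega}Z^*+O(\epsilon^3|Z|).
$$
The continuous function $\kappa(M)$ is real, since it comes from commutators of two antilinear terms.

At $\epsilon=0$ the sign of $\omega-\Omega$ is that of $\nu_2-3x_0$, by Eq.(\ref{Omega}). By (\ref{bounds}) it is positive at
$x_0=4/3$ and negative at $x_0=11/8$. So for each small $\epsilon$ the detuning $\omega-\Omega+\kappa\epsilon^2$ vanishes at
some intermediate point. There $d=2x_0+O(\epsilon^2)$, and up to $O(\epsilon^3)$
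$$
\langle F\rangle=x_2+\frac{(4x_0-1)x_1^2}{\Omega_0^2}=\frac{8x_0(3x_0-1)}{3\Omega_0^2}\,\epsilon^2.
$$
The increment with respect to $\theta$ is $\langle F\rangle/(2\Omega_0)+O(\epsilon^3)$. Dividing it by
$T/\Theta=\langle x\rangle$, we obtain Eq.(\ref{gamma}).

{\bf Unstable rings are dense}.
The next statement requires no smallness of the amplitude. {\it For every $M\ge0$, the energies of unstable rings form an
open dense subset of $(E_0,\infty)$.} Openness follows from continuity of the Floquet multipliers.
To prove density, we first locate the resonances and then show that they produce true instability windows.

Let $\Phi$ be the transfer matrix of system (\ref{mode}) from $\theta=0$ to $\Theta/2$. It has unit determinant.
Since $x(\theta)$ is even, the monodromy matrix is $G=\Sigma\Phi^{-1}\Sigma\Phi$ with $\Sigma={\rm diag}(1,-1)$. Hence
\begin{equation}
{\rm tr}\,G=2+4\Phi_{12}\Phi_{21},
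\label{trace}
\end{equation}
and the mode is unstable if $\Phi_{12}\Phi_{21}>0$. With $\lambda=\nu-1/2$ and $\psi_\pm=a\pm ic$, the system reads
\begin{equation}
\psi_\pm'=\pm i(\lambda-x)\psi_\pm\mp\tfrac i2\psi_\mp.
\label{psi}
\end{equation}
Remove the phases $\exp[\pm i(\lambda\theta-t)]$ and integrate the remaining oscillatory term by parts.
Uniformly for bounded $E$ and $M$, this gives
\begin{equation}
\Phi={\cal R}(\Psi/2)+O(\lambda^{-1}),\quad G={\cal R}(\Psi)+O(\lambda^{-1}),
\label{rot}
\end{equation}
where $\Psi=\lambda\Theta-T$ and ${\cal R}$ denotes rotation of the $(a,c)$ plane.

We need to know that $\Theta$ depends on $E$. Taking the second divided difference of
$u\ln u=\int_0^\infty[u/(1+v)-u/(u+v)]dv$, we obtain
\begin{eqnarray}
P(u)&=&(u-u_-)(u_+-u)Q(u),\nonumber\\
Q(u)&=&4M^2+\int_0^\infty\!\!\frac{4v\,dv}{(v+u)(v+u_-)(v+u_+)}.
\label{Q}
\end{eqnarray}
Thus $\Theta/2\pi$ is the mean of $Q^{-1/2}$ over the arcsine distribution on $(u_-,u_+)$, where $0<Q-4M^2\le4/u$.
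It follows that $\Theta<\pi/M$. As $E\to\infty$ we have $u_+\to\infty$, so $\Theta\to\pi/M$ (infinity if $M=0$).
The analytic function $\Theta(E)$ is therefore not constant on any interval.

Take any compact interval $I\subset(E_0,\infty)$ of positive length. For $\nu=\nu_m$ with large $m$, the phase $\Psi$ varies
over $I$ by more than $4\pi$. By Eq.(\ref{rot}), the analytic function $\Phi_{12}(E)$ takes both signs, so it changes sign at an
isolated zero inside $I$. If $\Phi_{21}\neq0$ at this zero, Eq.(\ref{trace}) gives instability on one side of it.
It remains to prove that {\it $\Phi$ cannot be diagonal for $E\in I$ and sufficiently large $\lambda$}.

For this we continue the solutions to a complex singularity of $x(\theta)$, as is done in the theory of over-barrier
reflection \cite{PK}. Take $u$ as the independent variable, with ${\rm Im}\,u\ge0$, and put $\sigma=-i\theta$. Then
\begin{equation}
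d\sigma=\frac{du}{\sqrt{u-u_-}\sqrt{u-u_+}\sqrt{Q(u)}},
\label{sigma}
\end{equation}
with principal roots. By Eq.(\ref{Q}), $Q$ has no zeros in the open upper half-plane, and there
\begin{equation}
-\arg u\le\arg Q\le0.
\label{argQ}
\end{equation}
So solutions of (\ref{mode}) are analytic for ${\rm Im}\,u>0$. They are continuous up to the positive axis, because the
singularities at $u_\pm$ are integrable. The ratio $r=\psi_-/\psi_+$ satisfies
\begin{equation}
dr/d\sigma=2(\lambda-1/u)r-\tfrac12(1+r^2).
\label{Ric}
\end{equation}

Consider the following path. It runs along the ray $\arg u=2\pi/3$ from $|u|=4/\lambda<u_-$ to $|u|=2u_+$.
Then it follows the spiral $\arg(du/u)=-\pi/6$ until it meets the real axis at a point $u_1>u_+$.
On the ray, $2\pi/3\le\arg(u-u_\pm)\le\pi$. On the spiral, $0\le\arg(u-u_\pm)-\arg u\le\pi/6$.
Together with (\ref{argQ}), these inequalities give $|\arg d\sigma|\le\pi/3$ on the whole path. Also $|1/u|\le\lambda/4$ on it.

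Take the solution with $(a,c)=(1,-i)$ at $u_1$, so that $r(u_1)=0$, and follow the path backwards. With $dl=|d\sigma|$,
Eq.(\ref{Ric}) gives
$$
d|r|/dl\le-\tfrac12\lambda|r|+\tfrac12(1+|r|^2).
$$
For $\lambda>2$ the right side is negative at $|r|=2/\lambda$. Hence $|r|\le2/\lambda$ on the whole path.

Suppose now that $\Phi$ is diagonal for a sequence of pairs $(\lambda,E)$ with $\lambda\to\infty$ and $E\in I$.
On the intervals $[u_+,u_1]$ and $(0,u_-]$ the differential $d\theta$ is imaginary, so system (\ref{mode}) keeps $a$ real and
$c$ imaginary. A real diagonal $\Phi$ carries this property from $u_+$ to $u_-$. Therefore $r$ is real or infinite at $u=4/\lambda$.

On the other hand, put $z=\lambda u$ and $y=\lambda r$. Since $P(0)=-4$, we have $d\sigma/du\to-1/2$ as $u\to0$, uniformly on $I$.
For $z$ in compact sets away from zero and bounded $y$, Eq.(\ref{Ric}) tends uniformly to
$$
dy/dz=(1/z-1)y+1/4.
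$$
We know that $|y|\le2$ on the ray for $4\le|z|\le2\lambda u_+$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a solution
of the limit equation that is bounded on the infinite ray. The homogeneous solution $ze^{-z}$ is unbounded there, so the limit is
$$
y=\frac{ze^{-z}}4\int_{\infty e^{2\pi i/3}}^z\frac{e^\zeta}{\zeta}\,d\zeta.
$$
By continuous dependence, the convergence extends along the arc $|z|=4$ to the point $z=4$. The contour passes above the pole,
so the integral has imaginary part $-\pi$ at this point. Thus $\lambda r(4/\lambda)$ tends to a finite number with imaginary part
$-\pi e^{-4}\neq0$. This contradiction completes the proof.

{\bf Most weakly pulsating rings are stable}.
The instability windows are dense but narrow. {\it For any $M_1>0$, the set of $M\in[0,M_1]$ for which the ring with amplitude
$\epsilon$ is not linearly stable has Lebesgue measure tending to zero as $\epsilon\to0$.}

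It suffices to consider $M\in[M_0,M_1]$ with an arbitrary $M_0>0$. The functions $\Theta$ and $T$ are smooth in $(\epsilon,M)$ up to
$\epsilon=0$, where $\partial_M\Theta<0$ by Eq.(\ref{Omega}). In view of (\ref{num}), the phase $\Psi_m$ of the mode $m$ has
$|\partial_M\Psi_m|$ between two positive multiples of $m^2$, for small $\epsilon$ and large $m$. So, for a fixed constant $C$,
the inequality $|\sin\Psi_m|<C/m^2$ holds on a set of $M$ of measure $O(m^{-2})$.

The monodromy acts as $\psi\mapsto G_1\psi+G_2\psi^*$ on $\psi=a+ic$, and it preserves the form
${\rm Im}\,G_1|\psi|^2+{\rm Im}(G_2\psi^{*2})$. If $C$ is large enough, Eq.(\ref{rot}) gives $|{\rm Im}\,G_1|>2|G_2|$ outside the above set.
Then all powers of $G$ have norm at most $\sqrt3$. Within one period, $|\psi|$ grows at most by the factor $e^{\Theta/2}$,
by Eq.(\ref{psi}). Hence all modes with $m>m_1$ are uniformly bounded, outside a set of measure $O(1/m_1)$.

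For each remaining mode, ${\rm tr}\,G$ at $\epsilon=0$ is analytic in $M$. At $M=0$ it equals
$2\cos[\pi\sqrt{2(m^2-1)(m^2-2)}]$. The root is not an integer. Otherwise the odd one of the coprime numbers $m^2-1$ and $m^2-2$
would be a square, whereas both lie strictly between $(m-1)^2$ and $m^2$. Since the frequencies (\ref{freq}) are real,
$|{\rm tr}\,G|<2$ at all but finitely many $M\le M_1$. For small $\epsilon$ this inequality persists outside arbitrarily small
neighborhoods of those points. Letting first $\epsilon\to0$ and then $m_1\to\infty$ proves the statement.

{\bf Nonlinear instability}.
{\it For every unstable ring there are a number $\delta>0$ and smooth initial curves, arbitrarily close to the ring in any $C^k$ norm,
from which no smooth solution of Eq.(\ref{LIA}) stays within $C^3$-distance $\delta$ of the set of circles for all $t>0$.}
We use Grenier's scheme \cite{Grenier}.

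Write a nearby curve as ${\bf A}+(B+a)\,{\bf e}_r+c\,{\bf b}$. The action for Eq.(\ref{LIA}) is the $\rho$-weighted volume swept by the
filament minus $\int H\,dt$, where $H=\oint\rho\,ds$ \cite{R2001}. Therefore the variables $X=(\int_0^a\rho\,(B+a)\,da,\;c)$ are canonical:
$$
X_t={\cal J}\frac{\delta{\cal H}}{\delta X},\qquad {\cal H}=\oint h(t,\varphi,X,X_\varphi)\,d\varphi,
$$
with a constant skew matrix ${\cal J}$. The density $h$ equals $\rho\,[(B+a)^2+a_\varphi^2+c_\varphi^2]^{1/2}$ plus terms affine in
$X_\varphi$, which come from the motion of the frame. It is $T$-periodic in $t$ and strictly convex in $X_\varphi$.

By Eq.(\ref{rot}), the norm of $G$ tends to 1 as $m\to\infty$. So a largest increment $\gamma>0$ is attained, on a Floquet solution
$X_1$, and the linearized evolution over a time $t$ is $O(e^{3\gamma t/2})$ in every Sobolev norm. Seek an approximate solution
$\tilde X=\sum_{j=1}^n\varepsilon^jX_j$, with $X_j(0)=0$ for $j\ge2$. Duhamel's formula gives by induction that
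$X_j=O(e^{j\gamma t})$, together with all derivatives. The residual is thus $O(\alpha^{n+1})$, as long as
$\alpha=\varepsilon e^{\gamma t}$ is small.

Suppose that a solution $X$ with $X(0)=\tilde X(0)$ stays $\delta$-close to circles in $C^3$. While $X$ is uniformly small, these circles
are close to the reference ring, so $X$ is also small in $C^3$. The difference $W=X-\tilde X$ obeys
$W_t={\cal J}SW+O(\alpha^{n+1})$, where $S$ is the second variation of ${\cal H}$ averaged over the segment from $\tilde X$ to $X$.

The operator $S$ is symmetric and elliptic. For a large constant $K$, the quantity ${\cal E}=(W,SW)+K(W,W)$ is equivalent to
$\|W\|_{H^1}^2$. The coefficients of the form $(W,SW)$ have bounded time derivatives, by the $C^3$ bound. Using
$(SW,{\cal J}SW)=0$, we get
$$
\dot{\cal E}\le C{\cal E}+C_n\alpha^{2n+2},
$$
with $C$ independent of $n$. Fix $n$ so that $(2n+2)\gamma>C$. Then $\|W\|_{H^1}=O(\alpha^{n+1})$. This keeps $X$ uniformly small until
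$\alpha$ reaches a small value $\alpha_0$ independent of $\varepsilon$.

At that moment $X=\varepsilon X_1+O(\alpha_0^2)$, and the first term is a bending mode of size proportional to $\alpha_0$.
Nearby circles have $a,c\in{\cal T}$ up to quadratic terms. So the distance to every circle is at least a positive multiple of $\alpha_0$,
which is a contradiction if $\delta$ is chosen smaller.

{\bf Absence of higher integrals of motion}.
Now let $\rho$ be any smooth, positive, non-constant function on a connected domain. We call a quantity {\it local} if it is a function of
${\bf R},{\boldsymbol\tau},\dots,\partial_s^{N-1}{\boldsymbol\tau}$ for some $N$, smooth at least where $\varkappa\ne0$.
A local normal field ${\bf Y}$, with linearization $Y_*$, is a {\it symmetry} if its flow commutes with (\ref{LIA}), that is, if
$Y_*{\bf V}=V_*{\bf Y}$. We prove that {\it every local symmetry has the form}
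\begin{equation}
{\bf Y}=C{\bf V}+{\bf X}^\perp,\qquad {\bf X}\cdot\nabla U={\rm const},
\label{sym}
\end{equation}
{\it where $C$ is a constant and ${\bf X}({\bf r})$ is the velocity field of a rigid motion.}
The argument is a geometric version of the formal symmetry test of Mikhailov, Shabat and Yamilov \cite{MSY}.

Let $D_Y$ be the projected derivative along the flow of ${\bf Y}$, and let $g_Y=-{\bf k}\cdot{\bf Y}$ be the stretching rate of that flow.
The leading term of the commutator $[D_Y,D^j]$ is $-jg_YD^j$. The Lie bracket with ${\bf Y}$ acts on normal fields as $D_Y-Y_*$.
For a symmetry, the Jacobi identity gives $[D_V-V_*,D_Y-Y_*]=0$. The two flows commute up to a reparametrization, so $[D_V,D_Y]$ has order at most
one in $D$. Hence, in all orders $D^j$ with $j\ge2$,
\begin{equation}
[V_*,Y_*]=[D_V,Y_*]-[D_Y,V_*].
\label{comm}
\end{equation}

Identify $J$ with $i$, so that $V_*=iD^2-ipD$ plus a term of order zero. Write $Y_*=\sum_{j\le N}(\alpha_j+\beta_j)D^j$, where the
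$\alpha_j$ are complex-valued and the maps $\beta_j$ anticommute with $i$. For $N\ge1$, the order $N+2$ of Eq.(\ref{comm}) gives $\beta_N=0$.
For $N\ge2$, the complex-linear part of the order $N+1$ gives $\partial_s\alpha_N=0$. This holds on every curve, so the local function
$\alpha_N$ is a constant. The complex-linear part of the order $N$ then reads
\begin{equation}
i\partial_s(2\alpha_{N-1}+N\alpha_Np)=-N\alpha_Ng_V+2i\delta_{N,2}\,g_Y.
\label{obstr}
\end{equation}

The left side integrates to zero over a closed curve. However,
$$
\oint g_V\,ds=\oint\varkappa\,{\bf b}\cdot\nabla U\,ds
$$
tends to $2\pi{\bf b}\cdot\nabla U$ on small circles, so it is nonzero on some of them. For $N\ge3$ this forces $\alpha_N=0$, and ${\bf Y}$
does not depend on the highest derivative. Thus we can take $N=2$. The real part of Eq.(\ref{obstr}) now gives $\alpha_2=iC$ with real $C$.
After subtracting $C{\bf V}$, we are left with ${\bf Y}={\bf Y}({\bf R},{\boldsymbol\tau})$ and $N=1$.

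The condition $\beta_1=0$ means that, at fixed ${\bf R}$, the field ${\bf Y}$ is conformal on the sphere $|{\boldsymbol\tau}|=1$.
Hence ${\bf Y}={\bf X}({\bf R})^\perp+J\tilde{\bf X}({\bf R})^\perp$ and $\alpha_1=-({\bf X}+i\tilde{\bf X})\cdot{\boldsymbol\tau}$.
The order 2 of Eq.(\ref{comm}) gives $\partial_s\alpha_1=g_Y$. By its imaginary part, $\tilde{\bf X}\cdot{\boldsymbol\tau}$ is constant on every
curve, so $\tilde{\bf X}=0$. Its real part is ${\boldsymbol\tau}\cdot({\boldsymbol\tau}\cdot\nabla){\bf X}=0$ for all ${\boldsymbol\tau}$, so
${\bf X}$ is a rigid motion. A rigid motion preserves Eq.(\ref{LIA}) exactly when it preserves the field $\nabla U$.
This proves Eq.(\ref{sym}).

Finally, let ${\cal I}=\oint f\,ds$, with local $f$, be conserved for all closed filaments. Define its Hamiltonian field ${\bf Y}$ by
$\delta{\cal I}=\oint\rho\,J{\bf Y}\cdot{\boldsymbol\eta}\,ds$. The field of $H$ is ${\bf V}$, so ${\bf Y}$ is a local symmetry by Noether's
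theorem. For the isotropic Gaussian, Eq.(\ref{sym}) allows only ${\bf X}={\bf n}\times{\bf r}$ with a constant vector ${\bf n}$.
The field ${\bf X}^\perp$ is generated by ${\bf n}\cdot\oint\rho\,d{\bf R}$, since ${\rm curl}(\rho{\bf n})=\rho\,{\bf n}\times{\bf r}$.
Thus, up to functionals with zero variation, {\it all local integrals of motion on the Gaussian background are linear combinations of the energy
$\oint\rho\,ds$ and the three components of the angular momentum $\oint\rho\,d{\bf R}$}.

{\bf Conclusions}.
The perfect-ring reduction extends to an exact separation of all bending modes. Rigid rings and most weakly pulsating rings are linearly stable,
in agreement with the regular motion reported in Ref.\cite{R-ring}. Yet every ring is a limit of unstable ones, and the model is not integrable in
the usual sense of having higher local symmetries or conservation laws.

These statements concern Eq.(\ref{LIA}), which describes a real condensate only at wavelengths well above the core width. The effect most suitable for
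a test with the Gross-Pitaevskii equation is therefore the elliptic instability (\ref{gamma}), near $B_0\approx1.16$. We have not decided whether the
linearly stable rings are nonlinearly stable, or whether nonlocal integrals or further finite-dimensional reductions exist.

\end{document}
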